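\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Convergence and Chaos in Interacting Spin Systems with Two Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two fully connected spin systems that interact reciprocally while each is attached to its own heat bath. Under synchronous updates their magnetisations obey an exact two-dimensional map, whose long-time behaviour was previously described in the limits of high and low temperature and conjectured to be free of chaos. We prove that every orbit converges to a fixed point or a period-2 cycle if the two internal couplings have the same sign, whatever the temperatures, or if the temperatures are equal, whatever the couplings. The first case settles the conjecture. The second is sharp: for every pair of unequal temperatures, however close, an open set of couplings produces a horseshoe. When the temperature ratio is large, a set of couplings of positive measure produces strange attractors.
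\end{abstract}

\maketitle

\section{Introduction}

Spin systems in contact with two heat baths are among the simplest models in which a sustained energy flow competes with collective order. With long-range interactions their macroscopic evolution can often be obtained exactly, and their stationary phases continue to be studied~\cite{Mamede26}. Much less is known about whether a stationary state is reached at all.

Alamino, Chattopadhyay and Saad~\cite{ACS} considered two mean-field Ising planes, held at different temperatures and joined by local symmetric bonds. They derived a map for the two magnetisations and, taking equal intraplane couplings, listed its fixed points and period-2 cycles when each temperature is either very high or very low. Their numerical search found no chaos. They left its absence unproved and suggested that it results from the smallness of fluctuations in large systems.

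Later work has identified several sources of persistent motion. Non-reciprocal couplings generate collective oscillations~\cite{Collet16,Guislain23,Avni25}, as reviewed in~\cite{Fruchart26}. Chaotic magnetisations have been reported for two communities with anti-cooperative bilinear couplings~\cite{Ostilli14} and for a parallel Ising model with four-spin terms~\cite{Bagnoli16}. In the other direction, Lyapunov functions restrict symmetric threshold and analogue networks to periods one and two~\cite{Goles80,Marcus89}. The map of~\cite{ACS} is not of that form. To our knowledge, it has remained open whether its orbits converge, and whether a temperature difference can make it chaotic.

In this article we answer both questions, keeping the two intraplane couplings independent as in the general definition of the model. When they have the same sign, which includes the entire setting analysed in~\cite{ACS}, we prove convergence at all temperatures and from all initial conditions. When their signs are opposite, we prove that chaos occurs for suitable couplings if and only if the temperatures differ.

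Section~\ref{s:model} introduces the model and section~\ref{s:steady} contains the convergence results. Horseshoes are constructed in section~\ref{s:chaos} and strange attractors in section~\ref{s:attr}. We discuss the results and their limitations in section~\ref{s:conc}.

\section{The Dynamical Model}
\label{s:model}

Two planes carry spins $\sigma_i,\tau_i=\pm1$, $i=1,\dots,N$, at positive finite temperatures $T_\sigma=1/\beta_\sigma$ and $T_\tau=1/\beta_\tau$. At each step all spins are redrawn independently, with probabilities proportional to $\exp[\beta_\sigma\sigma_i(t+1)h_i^\sigma(t)]$ and $\exp[\beta_\tau\tau_i(t+1)h_i^\tau(t)]$, where
\begin{equation}
h_i^\sigma=\frac{J_\sigma}{N}\sum_{j\ne i}\sigma_j+J'\tau_i,\qquad
h_i^\tau=\frac{J_\tau}{N}\sum_{j\ne i}\tau_j+J'\sigma_i .
\end{equation}
We write $z=(x,y)$ for the magnetisations of the two planes and put
\begin{equation}
a=\beta_\sigma J_\sigma,\quad b=\beta_\sigma J',\quad c=\beta_\tau J_\tau,\quad d=\beta_\tau J' .
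\end{equation}
Given the present configuration, the mean of the next value of $z$ is $f(z)+O(1/N)$, where $f=(f^\sigma,f^\tau)$ and
\begin{equation}
f^\sigma=\sum_{s=\pm1}\frac{1+sy}{2}\tanh(ax+sb),\qquad
f^\tau=\sum_{s=\pm1}\frac{1+sx}{2}\tanh(cy+sd).
\label{e:map}
\end{equation}
This is the map of~\cite{ACS}. By Hoeffding's inequality, the error in one step is at most $N^{-1/3}$ with overwhelming probability. Since $f$ is Lipschitz, a large system follows $z_{t+1}=f(z_t)$ for a time at least of order $\ln N$. In terms of $\ell(s)=1/(1+e^{-s})$,
\begin{equation}
\begin{split}
f^\sigma&=y+(1-y)\ell(2ax-2b)-(1+y)\ell(-2ax-2b),\\
f^\tau&=x+(1-x)\ell(2cy-2d)-(1+x)\ell(-2cy-2d).
\end{split}
\label{e:logistic}
\end{equation}

The map is odd and sends $[-1,1]^2$ into its interior. Conjugation by $\Sigma(x,y)=(x,-y)$ reverses $J'$, so we take $J'\ge0$. Reversing both intraplane couplings gives
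\begin{equation}
f_{-a,-c}=-\Sigma\circ f_{a,c}\circ\Sigma .
\label{e:stagger}
\end{equation}
The diagonal entries of the Jacobian matrix have the signs of $a$ and $c$. The off-diagonal entries are
\begin{equation}
\frac{\partial f^\sigma}{\partial y}=\frac{\sinh 2b}{\cosh 2ax+\cosh 2b},\qquad
\frac{\partial f^\tau}{\partial x}=\frac{\sinh 2d}{\cosh 2cy+\cosh 2d},
\end{equation}
and lie in $[0,\chi]$, with $\chi=\max(\tanh b,\tanh d)<1$. If $ac<0$, the Jacobian matrix and its average along any segment have negative determinant. In that case $f$ is an embedding of the square.

\section{Steady States}
\label{s:steady}

We establish convergence in two cases, which require different arguments.

(a) \underline{Intraplane couplings of the same sign.} \textit{If $J_\sigma,J_\tau\ge0$, every orbit converges to a fixed point. If $J_\sigma,J_\tau\le0$, every orbit converges to $z=0$ or to a cycle $\{z^*,-z^*\}$.}

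By Eq.~(\ref{e:stagger}) it suffices to treat $a,c\ge0$. The map then preserves the componentwise order. We use Coppel's theorem~\cite{Coppel55}: if a continuous map of a compact interval into itself has no cycle of period 2, all its orbits converge.

Suppose first that $\mathcal O$ is a forward-invariant set in which no two distinct points are comparable. The projection $\pi(z)=x-y$ is an isometry on $\mathcal O$ for the $\ell^1$ distance, so $f$ induces a Lipschitz map $\phi$ of $\pi(\mathcal O)$. Two distinct points of $\mathcal O$ can be labelled so that $z-\tilde z=(u,-v)$ with $u,v>0$. If $M$ is the Jacobian matrix averaged along the segment joining them, then
\begin{equation}
\pi f(z)-\pi f(\tilde z)=(M_{11}-M_{21})u+(M_{22}-M_{12})v\ge-\chi(u+v).
\end{equation}
All difference quotients of $\phi$ are therefore at least $-\chi$. This remains true when $\phi$ is extended to the closed convex hull of $\pi(\mathcal O)$, by continuity and by linear interpolation across the gaps. A period-2 cycle would give a quotient $-1$. Hence there is none, and every orbit in $\mathcal O$ converges.

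Distinct points of a periodic orbit are never comparable, since $z\le f^j(z)$ implies $z\le f^j(z)\le f^{2j}(z)\le\dots\le z$. By the preceding paragraph, every periodic orbit is thus a fixed point. It remains to consider an orbit in which $z_t$ and $z_{t+j}$ are comparable for some $t$ and some $j\ge1$. The sequence $z_{t+kj}$ is then monotone in $k$ and converges to a periodic point. That point is fixed, so the whole orbit converges to it.

In particular, the model with $J_\sigma=J_\tau=J$ has no chaotic orbit at any temperatures. For $J\ge0$, the period-2 cycles found in the zero-temperature limit in~\cite{ACS} do not survive at positive temperatures.

(b) \underline{Equal temperatures.} \textit{If $T_\sigma=T_\tau$, every orbit converges to a fixed point or a period-2 cycle, for arbitrary couplings.}

Here $b=d$, and we use a macroscopic form of the reversibility of synchronous dynamics~\cite{Peretto84}. For probability laws $\mu(\sigma,\tau')$ and $\nu(\tau,\sigma')$ of two pairs of spins, define
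\begin{equation}
\Phi=\sum\mu\ln\mu+\sum\nu\ln\nu-b\langle\sigma\tau'\rangle-b\langle\tau\sigma'\rangle-axx'-cyy',
\end{equation}
where $z=(x,y)$ and $z'=(x',y')$ are the means of the unprimed and primed spins. Let $h(x)$ be the entropy of a spin with mean $x$, and set
\begin{equation}
\mathcal L(z)=-h(x)-h(y)-\langle\ln2\cosh(ax+b\tau)\rangle-\langle\ln2\cosh(cy+b\sigma)\rangle .
\end{equation}
Conditioning first on the unprimed and then on the primed spins gives
\begin{equation}
\Phi=\mathcal L(z)+\mathcal D_\to=\mathcal L(z')+\mathcal D_\leftarrow .
\label{e:two}
\end{equation}
Here $\mathcal D_\to$ is the sum of the mean relative entropies of $\mu(\tau'|\sigma)$ and $\nu(\sigma'|\tau)$ with respect to the update probabilities at magnetisation $z$. The quantity $\mathcal D_\leftarrow$ is the same with primed and unprimed variables exchanged.

Take for $\mu,\nu$ the laws generated by one update from $z_t$, so that $\mathcal D_\to=0$ and $z'=z_{t+1}$. Pinsker's inequality, applied to the marginals of $\sigma$ and $\tau$, yields
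\begin{equation}
\mathcal D_t:=\mathcal L(z_t)-\mathcal L(z_{t+1})=\mathcal D_\leftarrow\ge\tfrac12|z_{t+2}-z_t|^2 .
\label{e:pinsker}
\end{equation}
Adding $\epsilon\tau'/4$ to $\mu$ changes $y'$ by $\epsilon$ and leaves $z$ and $x'$ unchanged, and similarly for $\nu$. Since $\mathcal D_\to$ is at its minimum, Eq.~(\ref{e:two}) identifies $-\nabla\mathcal L(z_{t+1})$ with the corresponding derivatives of $\mathcal D_\leftarrow$. For $t\ge1$ all probabilities are bounded away from zero. There $\mathcal D_\leftarrow$ is non-negative with bounded second derivatives, and so $|\nabla\mathcal L(z_{t+1})|\le C\sqrt{\mathcal D_t}$.

We finish with the standard \L{}ojasiewicz argument~\cite{Absil05}. Put $e_t=\mathcal L(z_t)-\lim_s\mathcal L(z_s)$. If some $e_t$ vanishes, Eq.~(\ref{e:pinsker}) already gives the result. Otherwise, as $\mathcal L$ is analytic, \L{}ojasiewicz's inequality provides $q\in(0,1)$ with $e_t^q\le C|\nabla\mathcal L(z_t)|$ for large $t$. Hence, for some $C'>0$,
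\begin{equation}
e_t^{1-q}-e_{t+1}^{1-q}\ge(1-q)\frac{\mathcal D_t}{e_t^q}\ge C'\frac{\mathcal D_t}{\sqrt{\mathcal D_{t-1}}}\ge C'\left(2\sqrt{\mathcal D_t}-\sqrt{\mathcal D_{t-1}}\right).
\end{equation}
Summation shows that $\sum_t\sqrt{\mathcal D_t}<\infty$. By Eq.~(\ref{e:pinsker}), both $z_{2t}$ and $z_{2t+1}$ converge.

\section{Chaos at Unequal Temperatures}
\label{s:chaos}

We now show that case (b) extends to no other pair of temperatures. \textit{Whenever $T_\sigma\ne T_\tau$, there is a non-empty open set of couplings for which $f$ has a hyperbolic periodic orbit with a transverse homoclinic point, and hence a horseshoe.}

Exchanging the planes if necessary, let $\rho=T_\tau/T_\sigma>1$ and $\alpha=\rho-1$. We specify the couplings through $K>0$, $\theta\in(0,1)$ and a large number $\Lambda$:
\begin{equation}
2c=\Lambda,\quad 2d=\Lambda\theta+\ln\frac{(1-\theta)\Lambda}{K},\quad b=\rho d,\quad -2a\theta=2b-\ln\frac{(1+\theta)\Lambda}{K}.
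\label{e:par}
\end{equation}
Thus $J_\sigma<0<J_\tau$, and $-2a/\Lambda\to\rho$ as $\Lambda\to\infty$.

Time in this section counts iterations of $f^2$. We shall find orbits on which $x$ stays near $\theta$, while $y$ travels back and forth between two walls at $\pm\theta$. The outcome of a collision depends on its timing, and a small change in that outcome produces a large change in the time of the next collision. This is the mechanism of the Fermi accelerator~\cite{Lieberman72}.

(a) \underline{Collisions and flights.} Write $x=\theta+P/\Lambda$ and, near the upper or lower wall, $y=\pm(\theta+Q/\Lambda)$. Put $\kappa=(1+\theta)/(1-\theta)$. By Eqs.~(\ref{e:logistic}) and (\ref{e:par}), the map $\pm f$ converges in these coordinates, uniformly on compact sets, to
\begin{equation}
\begin{split}
M_+(P,Q)&=(Q-Ke^{\rho P},\;P+Ke^Q),\\
M_-(P,Q)&=(Q+\kappa^{-1}Ke^{\rho P},\;P-\kappa Ke^Q).
\end{split}
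\end{equation}
Both are diffeomorphisms of the plane with determinant less than $-1$. As $f$ is odd, $f^2$ converges to $W_\pm=M_\pm^2$. These maps have the form
\begin{equation}
W(P,Q)=(P+e_1,\;Q+v(P)+e_2),
\label{e:form}
\end{equation}
where $e_1,e_2$ are holomorphic and $O(e^{\mathrm{Re}\,Q})$ for bounded complex $P$ and $\mathrm{Re}\,Q\le0$. The velocities are
\begin{equation}
v_+(P)=K(e^P-e^{\rho P}),\qquad v_-(P)=K(\kappa^{-1}e^{\rho P}-\kappa e^P).
\end{equation}
They vanish at $0$ and at $P_*=2\alpha^{-1}\ln\kappa$, respectively.

Between the walls let $q=\Lambda(\theta-|y|)\ge0$. For bounded $P$, two applications of Eq.~(\ref{e:logistic}) give
\begin{equation}
P'-P=O(e^{-q}),\qquad \Lambda(y'-y)=V(P,y)+O(e^{-q})+o(1),
\end{equation}
where $o(1)$ refers to $\Lambda\to\infty$ and
\begin{equation}
V(P,y)=K\left[\frac{1-y}{1-\theta}e^P-\frac{1+y}{1+\theta}e^{\rho P}\right].
\end{equation}
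We have $V\ge v_+(P)>0$ for $P<0$, and $V\le-v_-(P)<0$ for $P>P_*$. For $P$ in a compact subset of either range and large $R$, the orbit therefore crosses the region $q\ge R$ at a speed bounded below, and $\sum e^{-q}=O(e^{-R})$. Such a flight changes $P$ by $O(e^{-R})$ and lasts
\begin{equation}
\Lambda\left[\mathcal T(P)+O(e^{-R})+o(1)\right],\qquad \mathcal T(P)=\int_{-\theta}^{\theta}\frac{dy}{|V(P,y)|}.
\label{e:flight}
\end{equation}
We shall only use values $P>P_*-\alpha^{-1}\ln\rho$, for which $\partial_PV<0$. There $\mathcal T$ is strictly increasing for $P<0$ and strictly decreasing for $P>P_*$.

(b) \underline{The scattering map.} Call an orbit of (\ref{e:form}) \textit{incoming}, with label $p$ and phase $\vartheta$, if $v(p)>0$ and
\begin{equation}
\delta P_n:=P_n-p\to0,\qquad \delta Q_n:=Q_n-(n+\vartheta)v(p)\to0
\end{equation}
as $n\to-\infty$. Call it \textit{outgoing} if $v(p)<0$ and the same holds as $n\to+\infty$. An incoming orbit solves
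\begin{equation}
\delta P_n=\sum_{k<n}e_1(P_k,Q_k),\qquad \delta Q_n=\sum_{k<n}\left[v(P_k)-v(p)+e_2(P_k,Q_k)\right].
\label{e:wave}
\end{equation}
Take first $C$ and then $n_0$ large. The right-hand sides define a contraction of the unit ball for the norm $\sup_{n\le-n_0}e^{|n|v(p)/2}(C|\delta P_n|+|\delta Q_n|)$, and do so for nearby complex data as well. Each pair $(p,\vartheta)$ thus determines exactly one orbit, which is analytic in the data and continuous in the parameters. Outgoing orbits are treated with $-\sum_{k\ge n}$ in place of $\sum_{k<n}$.

By Cauchy's estimates, the determinant of $\partial(P_n,Q_n)/\partial(p,\vartheta)$ tends to $v(p)$ in the relevant limit. Incoming and outgoing data are therefore coordinates on open sets. A shift of time changes $\vartheta$ by an integer, so we read phases modulo 1.

The scattering map $S$ sends incoming data to outgoing data, for orbits that have both. Its domain is open, jointly with the parameters, and it is an injective analytic local diffeomorphism. It multiplies the measure $|v(p)|\,dp\,d\vartheta$ by the product of the Jacobian determinants along the orbit. For $W_\pm$ this factor exceeds 1. We denote the outgoing label by $G_\pm(p,\vartheta)$.

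(c) \underline{Slow collisions.} At the upper wall put $u=KP$ and $D=K^2e^Q$. Then $W_+$ becomes
\begin{equation}
\begin{split}
u'&=u+D-K^{-2\alpha}D^\rho\exp(-\rho Ke^{\rho u/K}),\\
\ln(D'/D)&=K\left(e^{(u+D)/K}-e^{\rho u/K}\right).
\end{split}
\label{e:uD}
\end{equation}
As $(u,D)\to0$, uniformly in $K\ge1$,
\begin{equation}
u'-u=D[1+o(1)],\qquad \ln(D'/D)=-\alpha u+O(u^2+D).
\label{e:slow}
\end{equation}
For fixed $K$, Eq.~(\ref{e:slow}) also holds at the lower wall, uniformly in $\kappa\in[1,2]$. There we take $u=K_*(P_*-P)$ and $D=K_*\kappa Ke^Q$, with $K_*=\kappa Ke^{P_*}$.

Consider an incoming orbit with $u\to-\epsilon$ in the past, where $\epsilon>0$ is small, and put $H=D+\alpha u^2/2$. While $|u|\le2\epsilon$ and $D\le\alpha\epsilon^2$, the variable $u$ increases and $|H'-H|=o(\epsilon)(u'-u)$. Summing from $n=-\infty$ gives $H=\alpha\epsilon^2/2+o(\epsilon^2)$ at the next step. This implies the same two bounds, so by induction they always hold. It follows that $u$ converges, $D\to0$ and $|\lim u|=\epsilon[1+o(1)]$. A negative limit would make $D$ grow.

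Hence all sufficiently slow incoming orbits are also outgoing, and their outgoing labels tend to the zero of $v$ with their incoming labels.

(d) \underline{Dependence on the phase.} We claim that, for large fixed $K$, there are $p<0$ arbitrarily close to zero at which $G_+(p,\cdot)$ is not constant. We detect this dependence in a more tractable regime and then use analyticity.

As $K\to\infty$, Eq.~(\ref{e:uD}) tends to $u'=u+D$, $\ln(D'/D)=D-\alpha u$. The estimates in (b), with $(u,\ln D)$ in place of $(P,Q)$, are uniform in this limit. In terms of $w=D-\alpha u-\ln\rho$, the limiting diffeomorphism is
\begin{equation}
D'=\rho De^w,\qquad w'=w+\rho D(e^w-1).
\label{e:Dw}
\end{equation}
The quadrant $D>0$, $w<0$ is invariant in both directions of time, and $w$ decreases in it. While $w\ge-\ln\rho$, the variable $D$ does not decrease, so the decrements of $w$ are bounded below. Eventually $w<-\ln\rho$, after which $D\to0$ geometrically. Every incoming orbit with past limit $w_{\rm in}\in(-\ln\rho,0)$ is therefore outgoing, with some future limit $w_{\rm out}$.

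Consider the orbit through $(D,-k)$, where $k$ is 1 or 2 and $D\to\infty$. Two forward steps make the first coordinate exponentially small, and give
\begin{equation}
w_{\rm out}=-k-\rho D(1+\alpha e^{-k})+o(1).
\label{e:wout}
\end{equation}
Writing $(\Delta_n,-s_n)$ for the $n$th preimage, we have
\begin{equation}
s_n=s_{n+1}+\Delta_n(e^{s_{n+1}}-1),\qquad \Delta_{n+1}=\rho^{-1}\Delta_ne^{s_{n+1}}.
\end{equation}
Thus $s_n\le2/D$ for $n\ge1$, and
\begin{equation}
1+D\rho^{-n}\le\frac{s_n}{s_{n+1}}\le1+D\rho^{-n}e^{2(n+1)/D}.
\end{equation}
The orbit is incoming. Summing the logarithms of these bounds, separately over $n\le D^{1/3}$ and $n>D^{1/3}$, we find
\begin{equation}
\ln\frac{k}{|w_{\rm in}|}=\sum_{n\ge0}\ln(1+D\rho^{-n})+o(1).
\label{e:win}
\end{equation}

By Eq.~(\ref{e:wout}) and continuity, we can choose points $(D_1,-1)$ and $(D_2,-2)$ with exactly the same $w_{\rm out}$, where $D_1\to\infty$ and
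\[
D_2/D_1\to(1+\alpha e^{-1})/(1+\alpha e^{-2})>1 .
\]
Each term of the sum in (\ref{e:win}) is larger for $D_2$ than for $D_1$, and the excess is bounded below as long as $\rho^n\le D_1$. The difference of the sums diverges, so the two orbits have different $w_{\rm in}$. If $w_{\rm out}$ depended on $w_{\rm in}$ alone, its derivative would never vanish, because $S$ is a local diffeomorphism. It would then be injective, which is a contradiction.

There are consequently $u_1\in(-\alpha^{-1}\ln\rho,0)$ and two phases that give different outgoing labels. This persists for large $K$. For such $K$, every label in $[u_1,0)$ is scattered at every phase: near zero by (c), and elsewhere by compactness and openness. The difference between the outgoing labels at the two phases is analytic on this interval and not identically zero. Its zeros are isolated, which proves the claim. We fix such a $K$.

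(e) \underline{Closing the cycle.} Let $E(p)=|\int_0^pv_+|$. Take a small $P_0<0$ at which $G_+(P_0,\cdot)$ is not constant. Since $S$ is open and $G_+\to0$ as $p\to0$, the maximum of $G_+$ on the band $P_0\le p<0$ is attained only at $p=P_0$. The band has measure $E(P_0)$, and $S$ increases this measure. Therefore
\begin{equation}
E\big(\max_\vartheta G_+(P_0,\vartheta)\big)>E(P_0).
\end{equation}
We may thus choose $P_1>0$ in the interior of the range of $G_+(P_0,\cdot)$ with $E(P_1)>E(P_0)$.

At the lower wall put $G_{\min}(p)=\min_\vartheta G_-(p,\vartheta)$. The same openness argument shows that $G_{\min}$ is strictly decreasing for small $p-P_*>0$. At $\kappa=1$ we have $v_-=-v_+$, so the same measure argument gives $E(G_{\min}(P_1))>E(P_1)$, and hence $G_{\min}(P_1)<P_0$. As $\kappa$ increases and $P_*$ approaches $P_1$, step (c) gives $G_{\min}(P_1)\to P_1>0$. By continuity there is $\kappa>1$ for which
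\begin{equation}
G_{\min}(P_1)=P_0,\qquad P_0<0<P_*<P_1 .
\end{equation}
This fixes $\theta$. We take $P_0$ small enough for the monotonicity of $\mathcal T$ to hold near $P_0$ and $P_1$.

For small $\eta>0$ let $I=[P_0-2\eta,P_0+2\eta]$, and define $P_2<P_1<P_3$ by
\begin{equation}
G_{\min}(P_2)=P_0+2\eta,\qquad G_{\min}(P_3)=P_0-\eta .
\end{equation}
Put $\omega=\mathcal T(P_0+\eta)-\mathcal T(P_0-\eta)>0$. Taking first $\eta$ and then $\delta>0$ small, we find phases $\vartheta_2,\vartheta_3$ such that
\begin{gather}
G_+(p,\vartheta_2)<P_2,\quad G_+(p,\vartheta_3)>P_3+\delta\quad\text{for all }p\in I,\label{e:window}\\
\mathcal T(P_3-\delta)-\mathcal T(P_3+\delta)<\omega/2 .\label{e:twist}
\end{gather}
As $G_{\min}(P_3+\delta)<P_0-\eta$, there are also a phase $\vartheta_*$ and a non-degenerate closed interval $I'\subset[P_3,P_3+\delta]$ on which $G_-(\cdot,\vartheta_*)<P_0-\eta$.

(f) \underline{Stretching.} We return to $f^2$ and follow arcs of initial conditions, as in the theory of topological horseshoes~\cite{Kennedy01}. An orbit \textit{arrives} at a wall when $Q$ increases through $-R$, and \textit{departs} when $Q$ decreases through $-R$. Linear interpolation assigns to each event a real time $t$ and a label $p$, the value of $P$. Both are continuous in the initial condition, because $Q$ is strictly monotone near this level. Below, $\varepsilon$ stands for errors that become uniformly small when first $R$ and then $\Lambda$ is taken large.

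A flight changes the label by $\varepsilon$ and lasts $\Lambda[\mathcal T(p)+\varepsilon]$. At an arrival, Eq.~(\ref{e:wave}) shows that the $W_\pm$-orbit through the current state has incoming data within $\varepsilon$ of
\begin{equation}
(p,\vartheta),\qquad \vartheta=-t-R/v_\pm(p).
\label{e:phase}
\end{equation}
That orbit departs after a time bounded in terms of $R$, during which $f^2$ approximates $W_\pm$. The true departure label is therefore $G_\pm(p,\vartheta)+\varepsilon$.

Let $N_0=1+R\max_I(1/v_+)$. Call an arc \textit{admissible} for a given arrival at the upper wall if its labels lie in $I$ and its arrival times fill an interval of length $N_0$. By Eq.~(\ref{e:phase}), all phases occur on such an arc. An initial admissible arc is contained in the segment $P=P_0$, $0\le y\le\theta/2$, whose arrival times vary by order $\Lambda$.

We show that every admissible arc contains two subarcs admissible for the next arrival at the upper wall. By Eq.~(\ref{e:window}), there is a subarc on which the departure label $p$ runs from $P_2$ to $P_3+\delta$, staying between these values. Let $p'$ be the subsequent departure label at the lower wall. It has three properties.

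(i) Where $p=P_2$, we have $p'>P_0+\eta$.

(ii) While $p$ crosses $I'$, the arrival time at the lower wall changes by order $\Lambda$. The phase $\vartheta_*$ is therefore attained with $p\in I'$, and there $p'<P_0-\eta$.

(iii) Wherever $p'=P_0-\eta$, we have $p\ge P_3-\delta$, because $G_{\min}$ is strictly decreasing.

By (i) and (ii), on a further subarc $p'$ runs from $P_0+\eta$ to $P_0-\eta$, staying between these values. All its orbits return to the upper wall with labels in $I$. At its first endpoint $p\le P_3+\delta$, and at its last $p\ge P_3-\delta$ by (iii). Using Eqs.~(\ref{e:flight}) and (\ref{e:twist}), the two arrival times differ by at least
\begin{equation}
\Lambda\left[\omega+\mathcal T(P_3+\delta)-\mathcal T(P_3-\delta)-|\varepsilon|\right]\ge\Lambda\omega/4 .
\end{equation}
For large $\Lambda$ we can thus select two subarcs whose arrival times fill $[t_*,t_*+N_0]$ and $[t_*+N_0+2,t_*+2N_0+2]$, for some $t_*$. Both are admissible.

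At the first integer time after an orbit of the first subarc has arrived, every orbit of the second is still in flight and at least one step from arrival. Their values of $y$ then differ by at least $v_0/\Lambda$, for a constant $v_0>0$. Each cycle takes at most $C\Lambda$ steps. Repeating the construction $k$ times gives $2^k$ orbits that are pairwise separated by $v_0/\Lambda$ within $C\Lambda(k+1)$ steps. The topological entropy of $f$ is therefore positive.

Since $f$ embeds the square in its interior, it extends to a smooth diffeomorphism of the sphere whose only non-wandering point outside the square is a source. By Katok's theorem~\cite{Katok80}, a $C^2$ diffeomorphism of a closed surface with positive entropy has a hyperbolic periodic orbit with a transverse homoclinic point. Here both must lie in the square. They persist under small changes of the couplings, which completes the proof.

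\section{Strange Attractors}
\label{s:attr}

A horseshoe does not attract typical orbits. A stronger form of chaos is a strange attractor carrying a Sinai--Ruelle--Bowen (SRB) measure, that is, an invariant measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable curves. \textit{There is $\rho_0$ such that, whenever the larger temperature exceeds $\rho_0$ times the smaller, $f$ has such an attractor for suitable couplings. More precisely, if $\sigma$ is the colder plane, then for each $(J_\sigma,J')$ in a non-empty open set this holds for a set of $J_\tau$ of positive Lebesgue measure.}

We use a theorem of Wang and Young~\cite{WY08}, which builds on~\cite{BC91,MV93}. Let $F_\lambda(X,Y)$ be a $C^3$ family mapping a rectangle into the interior of its $X$-interval. Suppose that $F_{\lambda_*}(\cdot,0)$ is a Misiurewicz map, that the family unfolds it transversally, and that $\partial_YF_{\lambda_*}\ne0$ at its critical points. Then every family of embeddings sufficiently $C^3$-close to $(F_\lambda,0)$, jointly in $(X,Y,\lambda)$, has an SRB measure for a positive-measure set of $\lambda$. These hypotheses hold~\cite{WY01} for
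\begin{equation}
(X,Y)\mapsto(1-\lambda X^2+Y,\;0)
\label{e:henon}
\end{equation}
on a thin rectangle, at Misiurewicz parameters $\lambda_*\in(3/2,2)$. We obtain (\ref{e:henon}) from $f$ by two successive limits.

(a) \underline{Reduction to a delay equation.} With $\rho=T_\tau/T_\sigma$, take
\begin{equation}
d=\rho^{-1/3},\quad b=L=\rho^{2/3},\quad a=-\frac{e^L}{2\gamma},\quad c=\left(1-\gamma+\frac{r}{2L}\right)\cosh^2d,
\end{equation}
where $\gamma=\tanh d$. At fixed temperatures, $r$ is an affine function of $J_\tau$. In the variables $(\hat x,\hat y)=2|a|(x,y)$, assumed to be $O(L)$, the map reads
\begin{equation}
\begin{split}
\hat x'&=\hat y-\frac{(1+y)e^{\hat x-L}}{\gamma(1+e^{\hat x-2L})}+\frac{(1-y)e^{-\hat x-L}}{\gamma(1+e^{-\hat x-2L})},\\
\hat y'&=\left(1-\gamma+\frac r{2L}\right)\hat y+\gamma\hat x+O(L^3/a^2).
\end{split}
\end{equation}
Start from $(L+\zeta_{-1},L+\zeta_0-r/2)$ and let $\rho\to\infty$. The first image is
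\begin{equation}
\left(L+\zeta_0-r/2-\gamma^{-1}e^{\zeta_{-1}},\;L+\zeta_0\right)+o(1).
\end{equation}
Since $\gamma^{-1}\sim\sqrt L$, both exponential terms tend to zero in the next step. The second image is $(L+\zeta_0,L+\zeta_1-r/2)+o(1)$, with $\zeta_1$ given by
\begin{equation}
\zeta_{k+1}=\zeta_k+r-e^{\zeta_{k-1}}.
\label{e:ricker}
\end{equation}
This is the delayed Ricker equation of population dynamics~\cite{Levin76}. The estimates are uniform for bounded complex $(\zeta_{-1},\zeta_0,r)$ with $|\mathrm{Im}\,\zeta_{-1}|\le1$. By Cauchy's estimates, $f^2$ converges to (\ref{e:ricker}) in $C^3$ on compact real sets, jointly with $r$.

(b) \underline{The return map.} We rescale an iterate of (\ref{e:ricker}) near a critical point, as is done near homoclinic tangencies~\cite{MV93}. Introduce coordinates $(u,w)$ through
\begin{equation}
\zeta_0=u,\qquad \zeta_{-1}=u-r+e^{u-2r}+e^{-3r}w .
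\label{e:coord}
\end{equation}
We allow complex values, with $|u|\le1/10$, $w$ bounded and $r$ within $1/10$ of a large real number. Iteration gives
\begin{equation}
\begin{aligned}
\zeta_1&=u+r+O(e^{-r}),&\zeta_2&=u+2r-e^u+O(e^{-r}),\\
\zeta_3&=-e^{u+r}+O(r),\qquad&\zeta_4&=-e^{2r}\left[\exp(u-e^u)+O(e^{-r})\right].
\end{aligned}
\end{equation}
Let $g(u,r)$ be the value of $\zeta_4$ at $w=0$. It has a critical point $u_c(r)=O(e^{-r})$, analytic in $r$, at which
\begin{equation}
\Gamma(r):=\tfrac12\partial_u^2g=\tfrac12e^{2r-1}[1+o(1)].
\end{equation}
For $u=O(e^{-r})$, the term in $w$ changes $\zeta_1$ and $\zeta_2$ by $-e^{-4r}w[1+o(1)]$. Consequently
\begin{equation}
\zeta_4=g(u,r)+e^{-2r-1}w[1+o(1)].
\label{e:z4}
\end{equation}

The orbit now climbs back in steps of almost exactly $r$. Suppose that $\bar u:=\zeta_4+(n-4)r$ is $O(e^{-r})$. Induction gives $\zeta_j=\bar u-(n-j)r+O(e^{-2r})$ for $4\le j\le n$, since $e^{\zeta_3}$ is doubly exponentially small and the other corrections form a geometric sum. Substituting this in (\ref{e:ricker}) yields
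\begin{equation}
\zeta_n=\bar u-e^{-2r}+O(e^{-3r}),\qquad \zeta_{n-1}=\zeta_n-r+e^{\zeta_n-2r}+O(e^{-4r}).
\label{e:return}
\end{equation}
In the coordinates (\ref{e:coord}), the image is $u'=\zeta_n$ and $w'=O(e^{-r})$.

Define $B_n(r)=g(u_c,r)+(n-4)r-e^{-2r}-u_c$. Since $-g(u_c,r)/r\to\infty$, for all large $n$ there is a real zero $r_n$ of $B_n$, with $r_n\to\infty$ and $n\sim e^{2r_n-1}/r_n$. At this zero $B_n'=-4\Gamma[1+o(1)]$, and nearby $B_n''=O(\Gamma)$. Put
\begin{equation}
r=r_n+\frac{\lambda}{4\Gamma(r_n)^2},\qquad u=u_c(r)-\frac{\lambda X}{\Gamma(r)},\qquad w=-2e^2\lambda Y .
\end{equation}
Then $\Gamma B_n=-\lambda+o(1)$, and Eqs.~(\ref{e:z4}) and (\ref{e:return}) become
\begin{equation}
X'=1-\lambda X^2+Y+o(1),\qquad Y'=o(1)
\end{equation}
as $n\to\infty$. The convergence is uniform for bounded complex $X,Y$ and $|\lambda-2|\le1$. It therefore holds in $C^3$ on the required real domain. The Jacobian determinant, $\exp\sum_{k=-1}^{n-2}\zeta_k$, is moreover constant there up to a factor $1+O(1/r_n)$.

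Fix $n$ large. By (a), for all sufficiently large $\rho$ the embeddings $f^{2n}$ are, in these coordinates, close enough to (\ref{e:henon}) for the theorem to apply. The same is true after small changes of $J_\sigma$ and $J'$. The parameter $\lambda$ is affine in $J_\tau$, and averaging an SRB measure of $f^{2n}$ over $2n$ steps gives one for $f$. This proves the statement.

Because the return map contracts area, the second Lyapunov exponent is negative. The chaotic motion is therefore seen from a set of initial magnetisations of positive area. Table~\ref{t:sum} collects the results.

\begin{table}
\centering
\caption{Long-time behaviour of the map (\ref{e:map}).}
\begin{tabular}{|c|c|l|}
\hline
\textbf{Couplings}&\textbf{Temperatures}&\textbf{Behaviour}\\
\hline
$J_\sigma,J_\tau\ge0$&arbitrary&every orbit tends to a fixed point\\
$J_\sigma,J_\tau\le0$&arbitrary&every orbit tends to $0$ or to a cycle $\pm z^*$\\
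$J_\sigma J_\tau<0$&equal&every orbit tends to a cycle of period 1 or 2\\
$J_\sigma J_\tau<0$&any unequal pair&horseshoes for an open set of couplings\\
$J_\sigma J_\tau<0$&large ratio&strange attractors for a positive-measure set\\
\hline
\end{tabular}
\label{t:sum}
\end{table}

\section{Conclusions}
\label{s:conc}

We have determined when the magnetisations of two interacting planes, each with its own heat bath, can be chaotic. For equal intraplane couplings, the absence of chaos conjectured in~\cite{ACS} holds at every temperature and for every orbit. Its origin is the preservation of order, together with the bound $\chi<1$ on the interplane response. The smallness of fluctuations cannot explain it, since fluctuations are equally small in the chaotic cases.

Chaos requires both a temperature difference and intraplane couplings of opposite signs. Any non-zero temperature difference is enough for suitable couplings. The locality of the interplane bonds also matters. If they were of mean-field type, the map would be a symmetric analogue network with unequal gains, and the Lyapunov function of~\cite{Marcus89} would apply at all temperatures.

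Our constructions prove existence and do not locate the boundaries of the chaotic regions. They use strong couplings, and give no estimate of $\rho_0$ or of the size of the parameter sets. It remains open whether strange attractors, as well as horseshoes, occur for temperature ratios arbitrarily close to one.

\end{document}
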